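\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\bQ{\mathbf{Q}}
\def\bb{\quad$\Box$\medskip}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\title{On second degree characters of matrix algebras and the local Riemann hypothesis for $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local Riemann hypothesis asserts that Tate's zeta integrals of Hermite functions, or of second degree characters, vanish only for $\Re(s)=\frac12$. We extend it to $GL_n$ for all $n$. For any irreducible unitary representation of $GL_n(\RR)$ or $GL_n(\CC)$, we show that the second degree character $\psi(\frac a2\norm X^2+bX_{nn})$ of the matrix algebra has a weak Godement--Jacquet integral. This operator is diagonal in an orthonormal basis independent of $s$, and each non zero eigenvalue has infinitely many zeroes, all on the critical line. A similar result holds for Hermite functions. The proof identifies these integrals with Baxter operators of the Heisenberg spin chain. We then construct, at every place, orthogonal bases of oldforms whose Rankin--Selberg integrals against tempered unramified representations of $GL_{n-1}$ vanish only on the critical line.
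\end{abstract}

\tableofcontents

\section{Introduction}

The gamma factor of the Riemann zeta function is the Mellin transform of a Gaussian. Bump and Ng \cite{BN} found that if the Gaussian is replaced by a Hermite function, this factor is multiplied by a polynomial whose zeroes all satisfy $\Re(s)=\frac12$. Bump, Choi, Kurlberg and Vaaler \cite{BCKV} called this the local Riemann hypothesis and formulated it using the Weil representation. Kurlberg \cite{Ku} proved it in odd residual characteristic, Olofsson \cite{Ol} gave a version on $\CC$, and Srednicki \cite{Sr} a spectral proof on $\RR$. Sauvalle \cite{Sa} then found the same phenomenon for Weil's second degree characters. These are not integrable, but they have a weak Mellin transform, which for $e^{-2\pi i(\frac a2t^2+bt)}$ on $\RR$ is
$$ (ia)^{-\frac s2}\,\pi^{-\frac s2}\,\Gamma(\tfrac s2)\;{}_1F_1\big(\tfrac s2;\tfrac12;\tfrac{\pi ib^2}{a}\big). $$

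These results, and their extensions to vector spaces in \cite{BCKV} and \cite{Sa}, concern Mellin transforms along a group of dilations. They leave open whether the local Riemann hypothesis is a property of $L$-factors of all degrees. For a representation $\pi$ of $GL_n(F)$, the role of Tate's integral is played by the Godement--Jacquet integral
$$ Z(s,\Phi)=\int_{GL_n(F)}\Phi(g)\,\pi(g)\,\abs{\det g}_F^{s+\frac{n-1}2}\,d^\times g . $$
Two difficulties appear. As noted in \cite{Sa}, the smoothing argument which defines the weak Mellin transform does not extend in general to matrix algebras. Moreover $Z(s,\Phi)$ is an operator, acting on spaces of unbounded dimension, so that the usual arguments on orthogonal polynomials or Sturm--Liouville equations do not apply.

In this paper we prove a local Riemann hypothesis for $GL_n$, for all $n$. Let $F$ be $\RR$ or $\CC$, let $\pi$ be any irreducible unitary representation of $GL_n(F)$, and let $V$ be the space of vectors fixed by $O(n-1)$ or $U(n-1)$. We consider the second degree character
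$$ f(X)=\psi\big(\tfrac a2\norm X^2+bX_{nn}\big),\qquad a\in\RR^*,\ b>0, $$
of the matrix algebra. It has a weak Mellin transform $\zeta_f(s,\pi)$, which is zero on $V^\perp$. Our main result (theorem \ref{thmain}) is that $V$ has an orthonormal basis $(v_i)$, independent of $s$, such that up to an exponential factor
$$ \zeta_f(s,\pi)\,v_i=L(s,\pi)\,Q_i\,v_i , $$
where each $Q_i$ is an entire function of $s$ with infinitely many zeroes, all on the line $\Re(s)=\frac12$. For $n=1$ this is Sauvalle's archimedean theorem. We also prove the following.
\begin{itemize}
\item The theorem of Bump and Ng holds for Godement--Jacquet integrals, again for every irreducible unitary $\pi$ (theorem \ref{thherm}).
\item Neither the unitarity of $\pi$ nor the fact that the linear form $X_{nn}$ has rank one can be dropped (subsection \ref{limits}).
\item If $\pi$ is unitary and generic, and $F$ is archimedean or $p$-adic, each space of oldforms of $\pi$ has an orthogonal basis whose Rankin--Selberg integrals against the unramified representations $\sigma_\lambda$ of $GL_{n-1}(F)$ are of the form
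$$ L(s,\pi\times\sigma_\lambda)\prod_{j=1}^{n-1}Q(s+\lambda_j), $$
where $Q$ vanishes only on the critical line (theorems \ref{thRS} and \ref{thpadic}).
\item On the adeles, the corresponding integrals have all their zeroes on the critical line if and only if the Rankin--Selberg $L$-function satisfies the Riemann hypothesis and the form on $GL_{n-1}$ satisfies the Ramanujan conjecture (theorem \ref{thglobal}).
\end{itemize}
These results do not locate any zero of a global $L$-function. At the finite places we treat Rankin--Selberg integrals only.

The proof rests on an explicit formula. In an induced model of $\pi$, the Godement--Jacquet integral of a Hermite function turns out to be the Baxter operator of a twisted $sl_2$ Heisenberg chain, with one site for each inducing character. The zeroes are then Bethe roots, and the unitarity of $\pi$ gives exactly the inequalities which force Bethe roots onto a line. The second degree character is obtained as a limit.

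A link between zeta integrals and Baxter operators was first found by Gerasimov, Lebedev and Oblezin \cite{GLO1}, \cite{GLO2}. They showed that the Gaussian gives the Baxter operator of the open Toda chain, whose eigenvalue is the $L$-factor itself. For the Heisenberg chain we use the method of Pasquier and Gaudin \cite{PG} in the form given by Derkachov \cite{De}. The product formula above has the same shape as the separation of variables of \cite{DKM}. The archimedean oldforms are those of Humphries \cite{Hu}.

\section*{Notations}

Until subsection \ref{padic}, $F$ is $\RR$ or $\CC$, $\delta=[F:\RR]$, $\abs t_F=\abs t^\delta$ and $\psi(t)=e^{-2\pi i\delta\Re(t)}$. We write $G=GL_n(F)$ and $K=K_n$ for $O(n)$ or $U(n)$. The stabilizer of the last basis vector $e_n$ is $K'=K_{n-1}$, and $S=K/K'$ is the unit sphere of $F^n$. For a matrix or a vector, $\norm X^2=\sum\abs{X_{ij}}^2$. We will always use the variable
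$$ x=\tfrac\delta2\big(s-\tfrac12\big), $$
so that the critical line is $\Re(x)=0$ and $s\mapsto1-\bar s$ becomes $x\mapsto-\bar x$. The letter $C$ denotes non zero constants independent of $s$, and $\eta$ constants of modulus one. The Pochhammer symbol $(\ell)_j=\ell(\ell+1)\cdots(\ell+j-1)$ is also used with multi-indices.

We fix an irreducible unitary representation $\pi$ of $G$, with central character $\omega_\pi$. If $\Phi$ is a Schwartz function on $M_n(F)$, the integral $Z(s,\Phi)$ converges absolutely for $\Re(s)\ge\frac{n+1}2$. Let $V$ be the Hilbert space of $K'$-fixed vectors. If $\Phi$ is invariant under $K'$ on both sides, $Z(s,\Phi)$ preserves $V$ and is zero on $V^\perp$. We therefore assume $V\neq0$. This holds for all spherical representations, and for all generic ones by \cite{Hu}.

We will use the two following results, proved in \cite{GJ}, \cite{Ja1} and in \cite{Vo}.

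\begin{prop}[Godement--Jacquet]\label{GJ}
Let $\Phi$ be the product of a polynomial and of $e^{-\pi\delta\norm X^2}$, and let $\hat\Phi(Y)=\int\Phi(X)\psi(\tr XY)dX$ for the self-dual measure. The $K$-finite matrix coefficients of $Z(s,\Phi)/L(s,\pi)$ are entire, and
\begin{equation}
\left(\frac{Z(1-\bar s,\overline{\hat\Phi})}{L(1-\bar s,\pi)}\right)^{\!*}=\eta\,\frac{Z(s,\Phi)}{L(s,\pi)} .
\end{equation}
If $\pi$ is an irreducible induced representation, $L(s,\pi)$ is the product of the $L$-factors of the inducing representations.
\end{prop}

\begin{prop}[Vogan]\label{Vogan}
The representation $\pi$ is parabolically induced from a product of representations $\tau_j\abs{\det}_F^{\mu_j}$ with $\abs{\Re(\mu_j)}<\frac12$. Each $\tau_j$ is a character $(\det/\abs{\det})^{\epsilon}$ of some $GL_m(F)$ or, if $F=\RR$, the Speh representation of some $GL_{2m}(\RR)$ attached to a discrete series $D_\kappa$ of $GL_2(\RR)$ of weight $\kappa\ge2$. The family of pairs $(\tau_j,\mu_j)$, counted with multiplicity, is stable under $(\tau,\mu)\mapsto(\tau,-\bar\mu)$.
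\end{prop}

\section{The weak Mellin transform of second degree characters defined on matrix algebras}

\subsection{Definition and existence of the weak Mellin transform}

We follow the definition of \cite{Sa}, but take the test functions on the center of $G$. For $\phi\in C_c^\infty(\RR_+^*)$ we write $\phi\star f(X)=\int_0^\infty\phi(t)f(X/t)d^\times t$. We define $s'$ by
$$ t^{s'}=\omega_\pi(t)\,t^{\delta n(s+\frac{n-1}2)}\qquad(t>0). $$

\begin{definition}
A function $f$ on $M_n(F)$ has the weak Mellin transform $\zeta_f(s,\pi)$ if, for all $\phi\in C_c^\infty(\RR_+^*)$, the function $\phi\star f$ is Schwartz and
\begin{equation}\label{weak}
Z(s,\phi\star f)=\Big(\int_0^\infty\phi(t)t^{s'}d^\times t\Big)\,\zeta_f(s,\pi).
\end{equation}
\end{definition}

If $f$ is a Schwartz function, then $\zeta_f(s,\pi)=Z(s,f)$. From now on $f(X)=\psi(\frac a2\norm X^2+bX_{nn})$ with $a\in\RR^*$ and $b>0$. Any linear form of rank one reduces to $bX_{nn}$ by a substitution $X\mapsto k_1Xk_2$ with $k_1,k_2\in K$. For $\gamma\in\CC$ we write
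\begin{equation}
\Phi_\gamma(X)=\exp\big(-\pi\delta\norm X^2+2\gamma\sqrt{\pi\delta}\,\Re(X_{nn})\big),\qquad c=\gamma^2 .
\end{equation}

\begin{prop}\label{exist}
For $\Re(s)\ge\frac{n+1}2$ the weak Mellin transform of $f$ exists and
\begin{equation}
\zeta_f(s,\pi)=(ia)^{-s'/2}Z(s,\Phi_\gamma),\qquad\gamma=-ib\Big(\frac{\pi\delta}{ia}\Big)^{1/2}.
\end{equation}
In particular $c=\pi i\delta b^2/a$ is imaginary and non zero.
\end{prop}

Proof : Let $f_\tau(X)=\exp(-\pi\delta\tau\norm X^2-2\pi i\delta b\Re(X_{nn}))$ and $\gamma(\tau)=-ib(\pi\delta/\tau)^{1/2}$. For $\tau>0$ we have $f_\tau(X)=\Phi_{\gamma(\tau)}(\sqrt\tau X)$, hence $Z(s,f_\tau)=\tau^{-s'/2}Z(s,\Phi_{\gamma(\tau)})$. This remains true for $\Re(\tau)>0$ by analytic continuation.

Let now $\tau$ lie on the segment $[ia,ia+1]$. We have $\phi\star f_\tau(X)=\int\phi(1/t)e^{P(t)}d^\times t$ with
$$P(t)=-\pi\delta\tau t^2\norm X^2-2\pi i\delta bt\Re(X_{nn}).$$
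For $\norm X$ large and $t$ in the support, $\abs{e^P}\le1$, $\abs{P'}\gg\norm X^2$ and $\abs{P''}\ll\norm X^2$. Each integration by parts therefore gains a factor $\norm X^{-2}$. The derivatives in $X$ are sums of integrals of the same type multiplied by polynomials. The functions $\phi\star f_\tau$ thus form a bounded set of Schwartz functions, and we can let $\tau$ tend to $ia$ in (\ref{weak}) by dominated convergence. \bb

\subsection{Hermite functions and their functional equation}

For $\beta\in\CC$ we define functions $\Phi_{D,\beta}$ by
\begin{equation}
e^{-\beta\gamma^2}\Phi_\gamma=\sum_{D\ge0}\gamma^D\,\Phi_{D,\beta}.
\end{equation}
Up to a constant, $\Phi_{D,1/2}$ is the Hermite function $H_D(\sqrt{2\pi\delta}\,\Re(X_{nn}))e^{-\pi\delta\norm X^2}$. We have $\hat\Phi_\gamma=e^{\gamma^2}\Phi_{-i\gamma}$, so that $\hat\Phi_{D,\beta}=(-i)^D\Phi_{D,1-\beta}$. If $\Re(\beta)=\frac12$, then $\Phi_{D,1-\beta}$ is the conjugate of $\Phi_{D,\beta}$, and proposition \ref{GJ} gives
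\begin{equation}\label{FE}
\left(\frac{Z(1-\bar s,\Phi_{D,\beta})}{L(1-\bar s,\pi)}\right)^{\!*}=\eta\,\frac{Z(s,\Phi_{D,\beta})}{L(s,\pi)} .
\end{equation}

\subsection{A model for the $K'$-fixed vectors}\label{model}

In the induced representation of proposition \ref{Vogan}, the value at $k\in K$ of a $K'$-fixed vector is fixed by the stabilizer of $ke_n$ in the compact part $\prod K_{m_j}$ of the Levi subgroup. This stabilizer contains a conjugate of $\prod K_{m_j-1}$. Since $V\neq0$, each $\tau_j$ has a non zero $K_{m_j-1}$-fixed vector. This excludes the non trivial characters $(\det/\abs\det)^\epsilon$ of $GL_m$ for $m\ge2$. It also excludes the Speh representations of $GL_{2m}(\RR)$ for $m\ge2$, since the highest weights of their $K$-types have $m$ non zero entries \cite{VZ}, while those of spherical harmonics have at most one.

The representation $D_\kappa\abs\det^\mu$ embeds in $\Ind(\sgn^\kappa\abs\cdot^{\mu+\frac{\kappa-1}2},\abs\cdot^{\mu-\frac{\kappa-1}2})$. By the theorem of Casselman and Wallach (\cite{Wa}, chapter 11), the smooth vectors of $\pi$ then form a closed subrepresentation of a smooth normalized induced representation
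$$ I=\Ind_P^G(\chi_1\circ\det,\dots,\chi_r\circ\det),\qquad\chi_i(t)=(t/\abs t)^{\epsilon_i}\abs t_F^{\mu_i}. $$
Here $P$ is upper block triangular with blocks of sizes $n_1,\dots,n_r$, we have $\epsilon_i=0$ if $n_i>1$, and $\epsilon_i\in\{0,1\}$ if $F=\RR$. We write
$$ \ell_i=\abs{\epsilon_i}+\frac{\delta n_i}2,\qquad\nu_i=\frac{\delta\mu_i}2,\qquad\alpha_i=x+\nu_i+\frac{\ell_i}2,\qquad\abs\epsilon=\sum\abs{\epsilon_i},\qquad\abs\ell=\sum\ell_i, $$
$$ A_0(x)=\prod_i\alpha_i,\qquad B_0(x)=\prod_i(\alpha_i-\ell_i),\qquad L(s,I)=\prod_iL(s,\chi_i\circ\det). $$

\begin{prop}\label{AB}
The function $\rho(x)=L(s,\pi)/L(s,I)$ is a polynomial, and there are numbers $\theta_1,\dots,\theta_r$ with $\Re(\theta_i)>0$ such that
\begin{equation}
A(x):=A_0(x)\frac{\rho(x+1)}{\rho(x)}=\prod_i(x+\theta_i),\qquad
B(x):=B_0(x)\frac{\rho(x-1)}{\rho(x)}=\prod_i(x-\bar\theta_i).
\end{equation}
\end{prop}

Proof : Consider a factor $\tau\abs\det_F^\mu$ of $\pi$ and write $y=x+\frac{\delta\mu}2$. If $\tau$ is a character, it contributes $1$ to $\rho$, $y+\frac\ell2$ to $A$ and $y-\frac\ell2$ to $B$. If $\tau=D_\kappa$, with $\kappa\equiv\epsilon$ modulo 2 and $\epsilon\in\{0,1\}$, it contributes
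$$ C\,\frac{\Gamma(y+\frac\kappa4)\Gamma(y+\frac\kappa4+\frac12)}{\Gamma(y+\frac\kappa4+\frac\epsilon2)\Gamma(y-\frac\kappa4+\frac12)}=C\,\big(y-\tfrac\kappa4+\tfrac12\big)_{\frac{\kappa-\epsilon}2} $$
to $\rho$, hence $(y+\frac\kappa4)(y+\frac\kappa4+\frac12)$ to $A$ and $(y-\frac\kappa4)(y-\frac\kappa4-\frac12)$ to $B$. In all cases the factors come in pairs $y+h$, $y-h$ with $h\ge\frac\delta4>\abs{\Re(\frac{\delta\mu}2)}$. The symmetry $\mu\mapsto-\bar\mu$ gives the result. \bb

A $K'$-fixed vector of $I$ is a function on $S$ which transforms under $\prod K_{n_i}$ by the inducing character. We write $\xi=(\xi_1,\dots,\xi_r)\in S$ with $\xi_i\in F^{n_i}$, and $u_i=\norm{\xi_i}^2$. Such a function has the form $\xi^\epsilon p(u)$, where $\xi^\epsilon=\prod\xi_i^{\epsilon_i}$, a negative power of $\xi_i$ being read as a positive power of $\bar\xi_i$. We identify it with the function $p$ on the simplex $T=\{u_i\ge0,\ \sum u_i=1\}$. The norm of $L^2(S)$ then becomes, up to a constant, the norm of $L^2(T)$ for the probability measure $du$ proportional to $\prod u_i^{\ell_i-1}$ times Lebesgue measure. The moments of this measure are $\int_Tu^p\,du=(\ell)_p/(\abs\ell)_{\abs p}$.

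Let $\cP_m$ be the space of polynomials of degree $\le m$ on $T$, which we identify with the homogeneous polynomials of degree $m$ in $u$. Let $\cH_j$ be the orthogonal complement of $\cP_{j-1}$ in $\cP_j$. The equivariant polynomials in $\xi,\bar\xi$ are the $\xi^\epsilon p(u)$ with $p$ a polynomial, so that $\cH_j$ consists of the equivariant spherical harmonics of degree $\abs\epsilon+2j$.

The Laplacian $\Delta$ of $S$ is given by a $K'$-invariant sum of squares in the enveloping algebra of $K$. It therefore preserves $\pi$ and is symmetric. It follows that $V$ is the Hilbert sum of the spaces
$$ V_j=V\cap\cH_j. $$
We write $V_{\le m}=V_0+\dots+V_m$. The topology of the smooth vectors of $V$ is defined by the powers of $\Delta$ together with either the norm of $\pi$ or the norm of $L^2(S)$. Hence \emph{on $V_{\le j}$ these two norms differ by a factor at most polynomial in $j$.}

\subsection{The kernel of the zeta integral}

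\begin{prop}\label{kernel}
Let
\begin{equation}
\cK_x(u,v)=\exp\Big(\sum_{i<j}u_iv_j\Big)\prod_{i=1}^r{}_1F_1(\alpha_i;\ell_i;u_iv_i).
\end{equation}
For $\Re(s)$ large, $Z(s,\Phi_\gamma)$ acts on the $K'$-fixed vectors of $I$ by
\begin{equation}
Z(s,\Phi_\gamma)p(u)=C\gamma^{\abs\epsilon}L(s,I)\int_T\cK_x(cu,v)p(v)\,dv,
\end{equation}
with $C$ independent of $\gamma$.
\end{prop}

Proof : For $\varphi\in I$ and $k_1\in K$, the Iwasawa decomposition gives
$$ Z(s,\Phi)\varphi(k_1)=C\int_K\int_P\Phi(k_1^{-1}gk_2)\prod_i\chi_i(\det g_{ii})\abs{\det g_{ii}}_F^{s+\frac{n_i-1}2}d^\times g_{ii}\prod_{i<j}dg_{ij}\;\varphi(k_2)\,dk_2, $$
where the $g_{ij}$ are the blocks of $g$. Let $\xi=k_1e_n$, $\xi'=k_2e_n$ and $v_j=\norm{\xi'_j}^2$. The last diagonal entry of $k_1^{-1}gk_2$ is $\sum_{i\le j}\xi_i^*g_{ij}\xi'_j$, so that for $\Phi=\Phi_\gamma$ the inner integral is a product over the blocks. We rescale $g$ by $(\pi\delta)^{-1/2}$, which produces the powers of $\pi\delta$ in $L(s,I)$.

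A block with $i<j$ gives the Gaussian integral
$$ \int\exp\big(-\norm g^2+2\gamma\Re(\xi_i^*g\xi_j')\big)dg=Ce^{cu_iv_j}. $$
For a diagonal block of size one, we expand in powers of $\gamma$ and get
$$ C\gamma^{\abs{\epsilon_i}}\,\xi_i^{\epsilon_i}\,\overline{\xi_i'^{\,\epsilon_i}}\,\sum_{j\ge0}\frac{\Gamma(\alpha_i+j)}{j!\,(\ell_i)_j}(cu_iv_i)^j. $$
The sum is $\Gamma(\alpha_i)\,{}_1F_1(\alpha_i;\ell_i;cu_iv_i)$.

For a diagonal block of size $n_i>1$, the integral at $\gamma=0$ gives $L(s,\chi_i\circ\det)$. We may assume that $\xi'_i$ is a multiple of the first basis vector, so that the term in $\gamma$ involves only the first column of $g_{ii}$. Write $g_{ii}$ as an element of $K_{n_i}$ times an upper triangular matrix. After division by the value at $\gamma=0$, the direction of the first column is uniform and its squared length $t$ has the density $t^{\alpha_i-1}e^{-t}/\Gamma(\alpha_i)$. The average over the direction is ${}_0F_1(\ell_i;ctu_iv_i)$, and the integral over $t$ is then ${}_1F_1(\alpha_i;\ell_i;cu_iv_i)$.

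We multiply these factors by $\varphi(k_2)=\xi'^\epsilon p(v)$ and integrate over $\xi'$. \bb

Remark : the factors ${}_1F_1$ are the one dimensional weak Mellin transforms computed in \cite{Sa}. They are coupled by the exponential.

\medskip
Let $R_{m,\beta}(x)$ be the operator on $L^2(T)$ whose kernel is the part of degree $m$ in $u$ of
\begin{equation}\label{gen}
\exp\Big(-\beta\sum_iu_i\sum_jv_j\Big)\cK_x(u,v).
\end{equation}
Its image lies in $\cP_m$, and it is zero on $\cH_j$ for $j>m$. Proposition \ref{kernel} shows that
\begin{equation}\label{ZR}
Z(s,\Phi_{D,\beta})=C\,L(s,I)\,R_{m,\beta}(x)\qquad\text{for }D=\abs\epsilon+2m,
\end{equation}
and that $Z(s,\Phi_{D,\beta})=0$ for the other values of $D$. In particular $R_{m,\beta}(x)$ preserves $V_{\le m}$. We have
\begin{equation}\label{Rsum}
R_{m,\beta}(x)=\sum_{j=0}^m\frac{(-\beta)^{m-j}}{(m-j)!}R_{j,0}(x).
\end{equation}
This is a polynomial of degree $m$ in $x$, whose leading coefficient $J_m$ has the kernel
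$$J_m(u,v)=\sum_{\abs p=m}\frac{u^pv^p}{p!\,(\ell)_p}.$$

\begin{prop}\label{J}
For $j\le m$, the operator $J_m$ acts on $\cH_j$ by the scalar $\dfrac1{(m-j)!\,(\abs\ell)_{m+j}}$.
\end{prop}

Proof : For a multi-index $q$ with $\abs q=j$, the formula for the moments gives
$$ J_mu^q=\frac1{(\abs\ell)_{m+j}}\sum_{\abs p=m}(\ell+p)_q\,\frac{u^p}{p!}. $$
As a polynomial in $p$, $(\ell+p)_q$ is $p!/(p-q)!$ plus a combination of terms $p!/(p-q')!$ with $\abs{q'}<j$. On $T$ we have $\sum_{\abs p=m}u^p/(p-q')!=u^{q'}/(m-\abs{q'})!$. So $J_m$ preserves each $\cP_j$ and acts on $\cP_j/\cP_{j-1}$ by the given scalar. Being self-adjoint, it preserves $\cH_j$. \bb

\section{A connection between Godement--Jacquet integrals and Baxter's equation}

\subsection{Baxter's equation}

We fix $m$ and $\beta$ and consider on $\cP_m$ the operator
$$ \bQ(x)=R_{m,\beta}(x)J_m^{-1}. $$
It is a monic polynomial of degree $m$ in $x$, and it preserves $V_{\le m}$.

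\begin{prop}\label{baxter}
There is a polynomial $\mathbf t(x)$ with values in the endomorphisms of $\cP_m$ such that
\begin{equation}\label{TQ}
\mathbf t(x)\bQ(x)=(1-\beta)A_0(x)\bQ(x+1)-\beta B_0(x)\bQ(x-1).
\end{equation}
The operators $\bQ(x)$, $x\in\CC$, commute with each other.
\end{prop}

Proof : For $0\le i\le r$ let $w_i=\sum_{j>i}v_j-\beta\sum_jv_j$. The function (\ref{gen}) is equal to
$$ \prod_ie^{u_iw_i}\,{}_1F_1\big(\alpha_i;\ell_i;u_i(w_{i-1}-w_i)\big). $$
We apply the linear isomorphism $u^p\mapsto(\ell)_py^p$ of formal power series, which preserves the degree. In one variable it sends $u^je^{uw}$ to $(\ell)_jy^j(1-wy)^{-\ell-j}$. By the binomial formula, our function becomes
$$ \cG_x=\prod_iG_i(x),\qquad G_i(x)=(1-w_{i-1}y_i)^{-\alpha_i}(1-w_iy_i)^{\alpha_i-\ell_i}. $$
This is a twisted form of Derkachov's kernel \cite{De}. With $\partial_i=\partial/\partial y_i$, we introduce
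$$ \cL_i(x)=\begin{pmatrix}\alpha_i+y_i\partial_i&-\partial_i\\ y_i^2\partial_i+\ell_iy_i&\alpha_i-\ell_i-y_i\partial_i\end{pmatrix},\qquad M=\begin{pmatrix}1-\beta&0\\0&-\beta\end{pmatrix}, $$
and $\mathbf t(x)=\tr\big(M\cL_r(x)\cdots\cL_1(x)\big)$. The $\cL_i$ are the Lax matrices of the $sl_2$ Heisenberg chain. It is a standard consequence of the Yang--Baxter equation, valid for any constant matrix $M$, that the operators $\mathbf t(x)$ commute (see \cite{Fa}, or \cite{De}, section 2). Since $M$ is diagonal, they preserve the degree in $y$.

Let $\cL_iG_i$ be the matrix obtained by applying the entries of $\cL_i(x)$ to $G_i(x)$. From
$$ \frac{\partial_iG_i}{G_i}=\frac{\alpha_iw_{i-1}}{1-w_{i-1}y_i}+\frac{(\ell_i-\alpha_i)w_i}{1-w_iy_i} $$
we obtain the two identities
\begin{align*}
(\cL_iG_i)\begin{pmatrix}w_{i-1}\\1\end{pmatrix}&=(\alpha_i-\ell_i)\,G_i(x-1)\begin{pmatrix}w_i\\1\end{pmatrix},\\
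(1,-w_i)\,(\cL_iG_i)&=\alpha_i\,G_i(x+1)\,(1,-w_{i-1}).
\end{align*}
Since $w_0=(1-\beta)\sum v_j$ and $w_r=-\beta\sum v_j$, we also have
$$ M\begin{pmatrix}w_r\\1\end{pmatrix}=-\beta\begin{pmatrix}w_0\\1\end{pmatrix},\qquad(1,-w_0)M=(1-\beta)(1,-w_r). $$
The matrix $M(\cL_rG_r)\cdots(\cL_1G_1)$ therefore multiplies the column $(w_0,1)^t$ by $-\beta B_0(x)\cG_{x-1}$, and the row $(1,-w_0)$ by $(1-\beta)A_0(x)\cG_{x+1}$. This row annihilates this column, so these are the diagonal entries of a triangular form of the matrix. Taking the trace,
$$ \mathbf t(x)\cG_x=(1-\beta)A_0(x)\cG_{x+1}-\beta B_0(x)\cG_{x-1}. $$
The part of degree $m$ gives the equation for $R_{m,\beta}$, and hence (\ref{TQ}).

On $\cP_m$ we have $\sum y_i\partial_i=m$, so that
$$\mathbf t(x)=(1-\beta)A_0(x)-\beta B_0(x)+mx^{r-1}+O(x^{r-2}).$$
It follows that
$$ (1-\beta)A_0(x)(x+1)^j-\beta B_0(x)(x-1)^j-\mathbf t(x)x^j=(j-m)x^{r+j-1}+O(x^{r+j-2}). $$
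Write $\bQ(x)=\sum\bQ_jx^j$, with $\bQ_m=1$. The coefficient of $x^{r+j-1}$ in (\ref{TQ}) expresses $(m-j)\bQ_j$ in terms of the $\bQ_{j'}$ with $j'>j$ and of the coefficients of $\mathbf t$. By descending induction, all the $\bQ_j$ lie in the commutative algebra generated by these coefficients. \bb

\subsection{The zeroes of the polynomial solutions}

The next argument is classical. It is used for the Bose gas in \cite{KBI}, chapter I, and a case with one factor appears in \cite{BCKV}.

\begin{prop}\label{roots}
Let $A$ and $B$ be as in proposition \ref{AB} and $\beta\ne0$. If a non zero polynomial $Q(x)$ divides $\bar\beta A(x)Q(x+1)-\beta B(x)Q(x-1)$, then its zeroes are simple and satisfy $\Re(x)=0$.
\end{prop}

Proof : At a zero $z$ of $Q$ we have $\abs{A(z)Q(z+1)}=\abs{B(z)Q(z-1)}$. Take $z$ with maximal real part and suppose $\Re(z)>0$. For each zero $z'$ we have $\abs{z+1-z'}\ge\abs{z-1-z'}$ and $z+1\neq z'$. We also have $\abs{z+\theta_i}>\abs{z-\bar\theta_i}$. This is a contradiction. A zero with minimal and negative real part is excluded in the same way.

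The function $\Theta(x)=A(x)Q(x+1)/\big(B(x)Q(x-1)\big)$ is then a product of factors $(x+\theta)/(x-\bar\theta)$ with $\Re(\theta)>0$. On the imaginary axis each factor has the logarithmic derivative $2\Re(\theta)/\abs{x+\theta}^2>0$. So the zeroes of $\bar\beta\Theta-\beta$ on this axis are simple, and so are those of $Q$. \bb

\subsection{The zeroes of the zeta integrals of Hermite functions}

\begin{theorem}\label{thherm}
Let $\pi$ be an irreducible unitary representation of $GL_n(\RR)$ or $GL_n(\CC)$. Let $D=\abs\epsilon+2m$ and $\Re(\beta)=\frac12$. The operator $Z(s,\Phi_{D,\beta})$ is zero on $V_{\le m}^\perp$. There are two bases $(v_i)$ and $(w_i)$ of $V_{\le m}$, dual to each other and independent of $s$, such that
\begin{equation}
Z(s,\Phi_{D,\beta})\,w_i=L(s,\pi)\,Q_i(x)\,v_i,
\end{equation}
where the $Q_i$ are non zero polynomials whose zeroes are simple and lie on the line $\Re(s)=\frac12$. In particular $Z(s,\Phi_{D,\beta})/L(s,\pi)$ is invertible on $V_{\le m}$ when $\Re(s)\neq\frac12$.
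\end{theorem}

Proof : By (\ref{FE}) and (\ref{ZR}), the restriction of $R_{m,\beta}(x)/\rho(x)$ to $V_{\le m}$ is a multiple of a self-adjoint operator when $\Re(x)=0$. By proposition \ref{J}, $\langle J_m^{-1}v,w\rangle$ is a scalar product on $V_{\le m}$. For this scalar product, the operators $\bQ(x)/\rho(x)$ with $\Re(x)=0$ are multiples of self-adjoint operators, and they commute. They have therefore an orthonormal basis $(v_i)$ of common eigenvectors. For all $x$ we then have
$$ \bQ(x)v_i=\rho(x)Q_i(x)v_i, $$
where $\rho Q_i$ is monic of degree $m$. The function $Q_i$ is entire by proposition \ref{GJ}, so it is a non zero polynomial. We take $w_i=J_m^{-1}v_i$, which gives the formula of the theorem up to a constant that can be absorbed in $Q_i$.

We now apply (\ref{TQ}) to $v_i$ and divide by $\rho(x)$. Since $1-\beta=\bar\beta$,
$$ Q_i(x)\,\mathbf t(x)v_i=\big(\bar\beta A(x)Q_i(x+1)-\beta B(x)Q_i(x-1)\big)v_i, $$
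and proposition \ref{roots} applies. \bb

Remark : for $n=1$ and $\beta=\frac12$ we recover the theorems of \cite{BN} and \cite{Ol}.

\section{The zeroes of $\zeta_f(s,\pi)$}

In this section $\gamma$ and $c$ are those of proposition \ref{exist}, so that $c$ is imaginary.

\subsection{From Hermite functions to second degree characters}

We write $\tilde J_m=m!\,(\abs\ell)_mJ_m$. By proposition \ref{J}, this operator acts on $\cH_j$, $j\le m$, by the scalar
\begin{equation}\label{Jtilde}
\frac{m!}{(m-j)!\,(\abs\ell+m)_j}\ \in\ \Big[\big(e(\abs\ell+2)\big)^{-j},\,1\Big],
\end{equation}
where we have used $m!/(m-j)!\ge(m/e)^j$. For fixed $j$ this scalar tends to 1 when $m\to\infty$.

\begin{prop}\label{approx}
There is an entire function $N(x)$, whose values are compact operators mapping $V$ into its smooth vectors, such that on $V$
\begin{equation}\label{NFE}
Z(s,\Phi_\gamma)=C\,L(s,\pi)N(x),\qquad N(-\bar x)^*=\eta N(x).
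\end{equation}
It is the limit in norm, locally uniformly in $x$, of operators $U_m(x)$ which are zero on $V_{\le m}^\perp$ and are equal on $V_{\le m}$ to a constant multiple of $\bQ(x)/\rho(x)$, taken with $\beta=\beta_m=\frac12-\frac mc$.
\end{prop}

Proof : Let $N_j(x)$ be equal to $R_{j,0}(x)/\rho(x)$ on $V_{\le j}$ and to zero on $V_{\le j}^\perp$. It is entire by proposition \ref{GJ}. The kernel of $R_{j,0}(x)$ is the $j$-th Taylor coefficient of the entire function $t\mapsto\cK_x(tu,v)$. Its supremum therefore decreases faster than any exponential in $j$, locally uniformly in $x$. The same holds for the norm of $N_j(x)$ on $V$, by the comparison of norms of subsection \ref{model} and the maximum principle near the zeroes of $\rho$. The series
$$N(x)=\sum_jc^jN_j(x)$$
then defines an entire family of compact operators with smooth images, and proposition \ref{kernel} gives the first formula of (\ref{NFE}).

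Since $c$ is imaginary, $\Re(\beta_m)=\frac12$ and $\abs{\beta_m}\ge m/\abs c$. The numbers
$$ c_{m,j}=\frac{m!}{(m-j)!\,(-\beta_m)^j} $$
thus satisfy $\abs{c_{m,j}}\le\abs c^j$, and they tend to $c^j$ when $m\to\infty$. So $\sum_{j\le m}c_{m,j}N_j(x)$ tends to $N(x)$. By (\ref{Rsum}) this sum is a constant multiple of $R_{m,\beta_m}(x)/\rho(x)$. The second formula of (\ref{NFE}) follows from (\ref{FE}), along a subsequence on which the constants $\eta$ converge.

Finally we take $U_m(x)=\sum_{j\le m}c_{m,j}N_j(x)\tilde J_m^{-1}$ on $V_{\le m}$. Only the restriction of $\tilde J_m^{-1}$ to $V_{\le j}$ matters in the $j$-th term, and by (\ref{Jtilde}) its norm is at most exponential in $j$, uniformly in $m$. By dominated convergence $U_m(x)$ tends to $N(x)$. \bb

\subsection{The behaviour at infinity on the critical line}

We still have to show that no eigenvalue of $N(x)$ is identically zero.

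\begin{prop}\label{asympt}
Let $x=h/c$ with $h\to+\infty$. For any smooth vector $v\in V$,
\begin{equation}
\frac{\rho(x)N(x)v}{{}_0F_1(\abs\ell;h)}\longrightarrow e^{c/2}v\qquad\text{in }V.
\end{equation}
\end{prop}

Proof : We first consider one factor of the kernel, and omit the index $i$. For $0\le z\le1$ let
$$ Y(z)=e^{-cz/2}\,{}_1F_1(\alpha;\ell;cz),\qquad Y_0(z)={}_0F_1(\ell;hz). $$
Kummer's differential equation and Bessel's equation give
\begin{equation}\label{ode}
zY''+\ell Y'=(h+q(z))Y,\qquad zY_0''+\ell Y_0'=hY_0,\qquad q(z)=c\nu+\frac{c^2z}4 .
\end{equation}
The quotient $W=Y/Y_0$ then satisfies $(z^\ell Y_0^2W')'=z^{\ell-1}qY_0^2W$, that is
$$ W(z)=1+\int_0^zy^{-\ell}\int_0^yt^{\ell-1}\frac{Y_0(t)^2}{Y_0(y)^2}\,q(t)W(t)\,dt\,dy . $$
For $t<y$ the ratio $Y_0(t)/Y_0(y)$ is at most 1 and tends to 0 when $h\to\infty$. By dominated convergence the norm of this integral operator on $C[0,1]$ tends to 0, so that $W\to1$ uniformly. Hence, uniformly on $T\times T$,
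$$ \cK_x(cu,v)=\big(g(u,v)+o(1)\big)\prod_i{}_0F_1(\ell_i;hu_iv_i),\qquad g(u,v)=\exp\Big(c\sum_{i<j}u_iv_j+\frac c2\sum_iu_iv_i\Big). $$

The product of the ${}_0F_1$ is the non negative kernel $\sum_mh^mJ_m(u,v)$. After division by ${}_0F_1(\abs\ell;h)$ it defines an average of the $\tilde J_m$, in which the weight of each fixed $m$ tends to 0. This average has norm at most 1 and tends strongly to the identity of $L^2(T)$. Let $R(x)$ be the operator with kernel $\cK_x(cu,v)$. Approximating $g$ uniformly by polynomials, we see that $R(x)/{}_0F_1(\abs\ell;h)$ tends strongly on $L^2(T)$ to the multiplication by $g(u,u)=e^{c/2}$.

It remains to pass to the norm of $V$. Let $E$ be the elementary matrix $E_{nn}$, acting as an element of the Lie algebra, and let
$$\Phi'(X)=\big(\norm{Xe_n}^2-\norm{e_n^tX}^2\big)\Phi_\gamma(X).$$
For a real linear form $l$ on $F^n$ we have $\Delta e^{tl}=\big(t^2(\norm l^2-l^2)-t(\delta n-1)l\big)e^{tl}$ on $S$. Applying this to the left and right rotations of $\Phi_\gamma$ gives the first formula below. Differentiating the dilations of the last row and of the last column gives the second:
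$$ [\Delta,Z(s,\Phi_\gamma)]=4\pi\delta c\,Z(s,\Phi'),\qquad[E,Z(s,\Phi_\gamma)]=-2\pi\delta\,Z(s,\Phi'). $$
So $\mathcal D=\Delta+2cE$ commutes with $R(x)$ on the smooth $K'$-fixed vectors of $I$, for $\Re(s)$ large and then for all $s$. Since $E$ commutes with $K'$, it acts by a differential operator of order one on $S$, and $\mathcal D$ is elliptic. Applying the $L^2$ convergence to all the vectors $\mathcal D^jv$, we obtain convergence in $C^\infty(S)$, and therefore in $V$. \bb

\subsection{The location of the zeroes}

\begin{theorem}\label{thmain}
Let $\pi$ be an irreducible unitary representation of $GL_n(\RR)$ or $GL_n(\CC)$, and let $f(X)=\psi(\frac a2\norm X^2+bX_{nn})$ with $a\in\RR^*$ and $b>0$. The weak Mellin transform $\zeta_f(s,\pi)$ extends meromorphically to $\CC$ and is zero on $V^\perp$. There is an orthonormal basis $(v_i)$ of $V$, made of smooth vectors and independent of $s$, such that
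\begin{equation}
\zeta_f(s,\pi)\,v_i=(ia)^{-s'/2}L(s,\pi)\,Q_i(x)\,v_i .
\end{equation}
Each $Q_i$ is an entire function of order $\frac12$ and satisfies $\overline{Q_i(-\bar x)}=\eta\,Q_i(x)$. It has infinitely many zeroes, and they all lie on the line $\Re(s)=\frac12$.
\end{theorem}

Proof : By propositions \ref{exist} and \ref{approx}, it is enough to study $N(x)$. These operators commute, since the $U_m(x)$ commute for each $m$. They are compact, and by (\ref{NFE}) they are multiples of self-adjoint operators when $\Re(x)=0$. So they have an orthonormal basis of common eigenvectors, first for $\Re(x)=0$ and then for all $x$ by analyticity. Let $v$ be one of these vectors and $Q(x)$ its eigenvalue. The functional equation follows from (\ref{NFE}).

If $Q$ were identically zero, $v$ would be orthogonal to the image of every $N(x)$, hence to all smooth vectors by proposition \ref{asympt}. So $Q\neq0$ and $v$ is smooth. The same proposition shows that $\abs{Q(h/c)}\ge e^{\sqrt h}$ for $h$ large. On the other hand, the inequality $\abs{(\alpha)_j}\le2^j(\abs\alpha^j+j^j)$ gives $\cK_x(cu,v)=O(e^{O(\sqrt{\abs x})})$ on $T\times T$, and the eigenvalue $\rho Q$ of this kernel satisfies the same bound. Thus $Q$ has order $\frac12$, and it has infinitely many zeroes by Hadamard's theorem.

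Choose $x_0$ with $Q(x_0)\neq0$, and a small circle around $Q(x_0)$ which neither meets nor encloses 0 or another eigenvalue of $N(x_0)$. Let $\Pi$ and $\Pi_m$ be the spectral projections of $N(x_0)$ and $U_m(x_0)$ for this circle. Then $\Pi$ has finite rank and $\Pi_m\to\Pi$ in norm, so that
$$ \det\big(U_m(x)\,|\,\mathrm{Im}\,\Pi_m\big)\longrightarrow\det\big(N(x)\,|\,\mathrm{Im}\,\Pi\big) $$
locally uniformly in $x$. The left side is, up to a constant, a product of polynomials of theorem \ref{thherm}, so it has no zero with $\Re(x)\ne0$. The right side is not zero at $x_0$. By Hurwitz's theorem it has no zero with $\Re(x)\neq0$, and $Q$ is one of its factors. \bb

\subsection{The role of the hypotheses}\label{limits}

Take $n=2$, $I=\Ind(\abs\cdot_F^\mu,\abs\cdot_F^{-\mu})$ with $\mu\in\CC$ arbitrary, $m=1$ and $\beta=\frac12$. In the basis $u_1,u_2$ we find
$$ \bQ(x)=\begin{pmatrix}x+\frac{\delta\mu}2&\frac\delta4\\-\frac\delta4&x-\frac{\delta\mu}2\end{pmatrix},\qquad\det\bQ(x)=x^2+\frac{\delta^2}4\Big(\frac14-\mu^2\Big). $$
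The zeroes are on the critical line only if $\mu$ is imaginary or lies in $[-\frac12,\frac12]$. So for these representations, when they are irreducible, the local Riemann hypothesis is equivalent to unitarity.

The rank of the linear form matters too.

\begin{prop}
Let $n=2$, $\pi=\Ind(1,1)$ and $f(X)=\psi(\frac a2\norm X^2+b\tr X)$ with $b>0$. The spherical vector is an eigenvector of $\zeta_f(s,\pi)$. Its eigenvalue, divided by $L(s,\pi)$, has infinitely many zeroes and none on the critical line.
\end{prop}

Proof : Proposition \ref{exist} holds with $\tr X$ in place of $X_{nn}$, and $\zeta_f(s,\pi)$ commutes with $K$. For $g$ upper triangular and $k\in K$ we have $\tr(gk)=g_{11}k_{11}+g_{22}k_{22}+g_{12}k_{21}$, where $\abs{k_{11}}^2=\abs{k_{22}}^2=1-\abs{k_{21}}^2$. The computation of proposition \ref{kernel} then gives the eigenvalue
$$ C\,(ia)^{-s'/2}L(s,\pi)\int_KY(\abs{k_{11}}^2)^2\,dk, $$
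where $Y$ is the function of (\ref{ode}) with $\nu=0$, $\ell=\frac\delta2$ and $h=cx$. On the critical line this equation has real coefficients, so $Y$ is real and the integral is positive. The estimates used above show that the integral is an entire function of $x$ of order $\frac12$. \bb

\section{The local Riemann hypothesis for Rankin--Selberg integrals}

We now suppose that $n\ge2$ and that $\pi$ is unitary and generic, and we write $W_v$ for the $\psi$-Whittaker function of a smooth vector $v$. For $\lambda\in\CC^{n-1}$ let $\sigma_\lambda=\Ind(\abs\cdot_F^{\lambda_1},\dots,\abs\cdot_F^{\lambda_{n-1}})$, which is tempered when the $\lambda_j$ are imaginary. Let $W^\circ_\lambda$ be its spherical $\bar\psi$-Whittaker function, with the usual normalization which makes it entire and symmetric in $\lambda$. Writing $N_r$ for the upper unipotent subgroup of $GL_r(F)$, we consider
\begin{equation}
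\Psi(s,v,\lambda)=\int_{N_{n-1}\backslash GL_{n-1}(F)}W_v(\diag(g,1))\,W_\lambda^\circ(g)\,\abs{\det g}_F^{s-\frac12}\,d^\times g .
\end{equation}
This integral converges for $\Re(s)$ large and depends only on the numbers $s+\lambda_j$. We have $L(s,\pi\times\sigma_\lambda)=\prod_jL(s+\lambda_j,\pi)$.

\subsection{Rankin--Selberg integrals on $\RR$ and $\CC$}

We use two known facts.
\begin{itemize}
\item If $v$ is $K'$-fixed and $\Psi(s,v,\lambda)$ is identically zero, then $v=0$. Indeed the Whittaker--Plancherel theorem (\cite{Wa}, chapter 15) shows that $W_v$ vanishes on $GL_{n-1}(F)$, and this restriction determines $v$ \cite{JS}.
\item Suppose that $\Phi(X)=\Phi_0(e_n^tX)\,e^{-\pi\delta\norm{X'}^2}$, where $X'$ is formed by the first $n-1$ rows of $X$ and $\Phi_0$ is a Schwartz function. Jacquet's recurrence relation (\cite{Ja2}, sections 7 and 8, see also \cite{IM}, section 3) states that, for $\Re(s)$ large and suitable Haar measures,
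\begin{equation}\label{rec}
\Psi\big(s,Z(s+\lambda_n,\Phi)w,\lambda\big)=\int_{N_n\backslash G}W_w(g)\,W^\circ_{(\lambda,\lambda_n)}(g)\,\Phi_0(e_n^tg)\,\abs{\det g}_F^s\,d^\times g .
\end{equation}
\end{itemize}
The functions $\Phi_\gamma$ and $\Phi_{D,\beta}$ are of this form.

\begin{prop}\label{factor}
Let $\Phi$ be as above and let $v\ne0$ and $w$ be smooth $K'$-fixed vectors. Suppose that $Z(s,\Phi)w=\zeta(s)v$, where the scalar function $\zeta$ is not identically zero. Then $\Psi(s,v,\lambda)=C\prod_{j<n}\zeta(s+\lambda_j)$, with $C\neq0$ independent of $s$ and $\lambda$.
\end{prop}

Proof : By (\ref{rec}), $\zeta(s+\lambda_n)\Psi(s,v,\lambda)$ is a symmetric function of $s+\lambda_1,\dots,s+\lambda_n$. Its quotient by $\prod_{j\le n}\zeta(s+\lambda_j)$ is symmetric and does not depend on the last variable, so it is constant. The constant is not zero because $v\neq0$. \bb

The space $V_m$ consists of the $K'$-fixed vectors of a single $K$-isotypic component. These are the oldforms of a given degree in the sense of \cite{Hu}.

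\begin{theorem}\label{thRS}
Let $\pi$ be an irreducible unitary generic representation of $GL_n(\RR)$ or $GL_n(\CC)$. Each space $V_m$ has an orthogonal basis of vectors $v$ such that
\begin{equation}\label{prod}
\Psi(s,v,\lambda)=C\,L(s,\pi\times\sigma_\lambda)\prod_{j=1}^{n-1}Q\Big(x+\frac{\delta\lambda_j}2\Big),
\end{equation}
where $Q$ is a non zero polynomial, depending only on $v$, whose zeroes are imaginary. Formula (\ref{prod}) also holds for the vectors $v_i$ and the entire functions $Q_i$ of theorem \ref{thmain}, and that basis is unique up to order and scalars. In both cases, if $\sigma_\lambda$ is tempered, all the zeroes of $\Psi(s,v,\lambda)$ lie on the line $\Re(s)=\frac12$.
\end{theorem}

Proof : For the vectors of theorem \ref{thmain} we apply proposition \ref{factor} with $\Phi=\Phi_\gamma$ and $w=v$. If two independent common eigenvectors had the same eigenvalue, a non zero combination of them would have $\Psi=0$. This proves the uniqueness.

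Proposition \ref{factor} also gives (\ref{prod}) for the basis $(v_i)$ of $V_{\le m}$ found in theorem \ref{thherm}, for any $\beta$ with $\Re(\beta)=\frac12$. This settles the case $m=0$. For $m\geq1$ we let $\beta$ tend to infinity. By (\ref{Rsum}), the coefficient $\bQ_{m-1}$ of $\bQ(x)$ satisfies
$$-\bQ_{m-1}/\beta\longrightarrow J_{m-1}J_m^{-1}.$$
This limit acts on $V_j$ by $(m-j)(\abs\ell+m+j-1)$, and these numbers are distinct for $0\le j\le m$. The bases $(v_i)$ are orthonormal for the scalar product $\langle J_m^{-1}v,w\rangle$, which does not depend on $\beta$. Along a subsequence they converge to an orthonormal basis, each vector of which lies in some $V_j$. Those in $V_m$ form a basis of $V_m$, which is orthogonal in $\pi$ because $J_m$ is scalar on $V_m$.

After rescaling and a further extraction, the polynomials $Q_i$, of degree at most $m$, converge to non zero polynomials, whose zeroes are imaginary. Since $\Psi$ is linear in $v$, formula (\ref{prod}) passes to the limit, and its constant is not zero because $v\ne0$. \bb

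Remark : for $n=2$ and $\pi$ a discrete series, the first statement is the theorem of \cite{BCKV} on Laguerre functions.

\subsection{Rankin--Selberg integrals on a $p$-adic field}\label{padic}

Let $F$ be a finite extension of $\QQ_p$, with maximal ideal $\mathfrak p$ and residue field of order $q$, and let $\psi$ be unramified. Let $\mathfrak p^{c(\pi)}$ be the conductor of $\pi$. We now write $V_{\le m}$ for the space of vectors fixed by the matrices of $GL_n(\mathcal O_F)$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\mathfrak p^{c(\pi)+m}$. We put $z_j=q^{\frac12-s-\lambda_j}$, and we use the following facts.
\begin{itemize}
\item The map $v\mapsto\Psi(s,v,\lambda)/L(s,\pi\times\sigma_\lambda)$ is a bijection from $V_{\le m}$ onto the symmetric polynomials in $z_1,\dots,z_{n-1}$ of degree at most $m$ in each variable (\cite{JPSS}, \cite{Re}).
\item We have $L(s,\pi)=1/E(q^{\frac12-s})$, where the polynomial $E$ has degree at most $n$ and no zero in $\abs z\le1$ \cite{JS}.
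\item The invariant norm of $v$ is the $L^2$ norm of $W_v$ on $N_{n-1}\backslash GL_{n-1}(F)$ \cite{Be}. By Shintani's formula \cite{Sh} and the orthogonality of Schur polynomials, $\norm v^2$ is then proportional, for $v\in V_{\le m}$, to the integral of $\abs\Psi^2\prod_{i<j}\abs{z_i-z_j}^2$ over the torus $\abs{z_j}=1$.
\end{itemize}

\begin{theorem}\label{thpadic}
Let $\pi$ be an irreducible unitary generic representation of $GL_n(F)$. Each space $V_{\le m}$ has an orthogonal basis of vectors $v$ such that
\begin{equation}
\Psi(s,v,\lambda)=L(s,\pi\times\sigma_\lambda)\prod_{j=1}^{n-1}Q\big(q^{\frac12-s-\lambda_j}\big),
\end{equation}
where $Q$ is a polynomial of degree $m$ whose zeroes are simple and of modulus one. If $\sigma_\lambda$ is tempered, all the zeroes of $\Psi(s,v,\lambda)$ lie on the line $\Re(s)=\frac12$.
\end{theorem}

Proof : The case $m=0$ is that of the newform. Let $m\ge1$ and $M=m+n-1$, so that $M\ge\deg E$. We consider the para-orthogonal polynomial (see \cite{JNT})
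$$ P(z)=E(z)+z^M\,\overline{E(1/\bar z)} . $$
The quotient $z^M\overline{E(1/\bar z)}/E(z)$ is a Blaschke product of degree $M$. So $P$ has $M$ simple zeroes, all on the unit circle. The polynomials $P_\omega(z)=P(z)/(z-\omega)$, where $\omega$ runs over these zeroes, form a basis of the polynomials of degree less than $M$.

This basis is orthogonal for the weight $\abs E^{-2}$ on the circle. Indeed, for $\omega'\ne\omega$, write $P_{\omega'}=(z-\omega)p$ with $\deg p=M-2$. On the circle $(z-\omega)/\overline{(z-\omega)}=-\omega z$ and $\bar P=\bar E+z^{-M}E$, so that for the Haar measure
$$ \int\frac{P_{\omega'}\overline{P_\omega}}{\abs E^2}=-\omega\int\Big(\frac{zp}E+\frac{z^{1-M}p}{\bar E}\Big)=0, $$
because the first term has only positive powers of $z$ and the second only negative ones.

When $\Omega$ runs over the sets of $n-1$ zeroes of $P$, the determinants $\det(P_\omega(z_j))_{\omega\in\Omega,\,j<n}$ therefore form an orthogonal basis, for the weight $\prod\abs{E(z_j)}^{-2}$, of the antisymmetric polynomials of degree less than $M$ in each variable. These are the products of $\prod_{i<j}(z_i-z_j)$ by the symmetric polynomials of degree at most $m$ in each variable. By Cauchy's determinant formula,
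$$ \det\big(P_\omega(z_j)\big)=C\prod_{i<j}(z_i-z_j)\prod_jQ_\Omega(z_j),\qquad Q_\Omega(z)=\frac{P(z)}{\prod_{\omega\in\Omega}(z-\omega)} . $$
The vectors which correspond to the polynomials $\prod_jQ_\Omega(z_j)$ have the required properties. \bb

\subsection{The connection with global $L$-functions}

Let $\Pi$ and $\Sigma$ be unitary cuspidal automorphic representations of $GL_n(\mathbb A_\QQ)$ and $GL_{n-1}(\mathbb A_\QQ)$. We suppose that $\Sigma$ is spherical at every place, with spherical vector $\varphi^\circ$. We consider the factorizable vectors $\varphi\in\Pi$ whose component at each place is one of the basis vectors of theorems \ref{thRS} and \ref{thpadic}, and is the spherical vector at almost all places. We write
$$ \Xi_\varphi(s)=\int_{GL_{n-1}(\QQ)\backslash GL_{n-1}(\mathbb A_\QQ)}\varphi(\diag(g,1))\,\varphi^\circ(g)\,\abs{\det g}^{s-\frac12}\,d^\times g . $$

\begin{theorem}\label{thglobal}
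The functions $\Xi_\varphi$ have all their zeroes on the line $\Re(s)=\frac12$ if and only if the completed $L$-function $\Lambda(s,\Pi\times\Sigma)$ satisfies the Riemann hypothesis and $\Sigma$ is tempered at every place.
\end{theorem}

Proof : The integral $\Xi_\varphi$ unfolds to the product of the local integrals, and $\Lambda(s,\Pi\times\Sigma)$ is entire (see \cite{Co}). By theorems \ref{thRS} and \ref{thpadic}, $\Xi_\varphi$ is the product of $\Lambda(s,\Pi\times\Sigma)$ and of finitely many entire local factors. If $\Sigma$ has the parameters $\lambda_j$ at some place, the factors at this place vanish only on the lines $\Re(s)=\frac12-\Re(\lambda_j)$. They do vanish on each of these lines if we choose there a vector of theorem \ref{thmain} or, at a finite place, a vector with $m\ge1$. \bb

\end{document}
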